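\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cat}{\operatorname{cat}}

\title{The freezing transition in multipole-conserving chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles on a line which move locally while conserving their center of mass undergo a \emph{freezing transition}. At low density a typical configuration can reach only an exponentially small fraction of the configurations with the same conserved quantities, and at high density it can reach almost all of them. We study the chains which conserve all moments up to order $m\geq 2$, with moves acting on $k$ consecutive sites. For every $m$ and every $k\geq m+2$, we prove that the bosonic chain has a sharp freezing transition. The same density governs spin chains in the limit of large spin. We identify this density as the least density of a \emph{catalyst}, a configuration whose presence makes every moment-preserving rearrangement possible. It has order $1/k$ for fixed $m$, and it always exceeds the dipole value $1/(k-2)$. For the quadrupole-conserving chain of shortest range we show that it is exactly $2$.
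\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lattice gas which conserves only its number of particles can usually pass between any two configurations with the same number of particles. This changes drastically when the dipole moment, or equivalently the center of mass, is conserved too. Sala, Rakovszky, Verresen, Knap, and Pollmann~\cite{Sala} and Khemani, Hermele, and Nandkishore~\cite{KHN} discovered that the state space of such a system breaks into exponentially many dynamically disconnected pieces, although the conserved quantities take only polynomially many values. The phenomenon is called \emph{Hilbert space fragmentation}, and the pieces are called \emph{Krylov sectors}. Fragmentation is \emph{weak} if one piece contains almost all states with given typical values of the conserved quantities, and \emph{strong} if every piece is exponentially small. Although the motivation is the thermalization of quantum systems, the distinction is combinatorial: it concerns the connectivity of a lattice walk, in the sense of Diaconis, Eisenbud, and Sturmfels~\cite{DES}.

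Morningstar, Khemani, and Huse~\cite{MKH} found that a dipole-conserving chain passes from strong to weak fragmentation as its density increases. Pozderac, Speck, Feng, Huse, and Skinner~\cite{Pozderac} located this \emph{freezing transition} at density $1/(k-2)$, where $k$ is the range of the moves and the occupation numbers are unbounded. Classen-Howes, Senese, and Prakash~\cite{CSP} considered bounded occupation numbers. They established strong fragmentation below the same density, and gave numerical evidence for weak fragmentation above it.

Chains which also conserve higher moments have been studied alongside the dipole case, especially for their slow hydrodynamics~\cite{Feldmeier,GLN}. Do they too have a freezing transition? As far as we know this has remained open. The analyses in~\cite{Pozderac,CSP} push particles apart until a fully extended state is reached, and use that state to identify the Krylov sector. Once the second moment is conserved, no move pushes particles apart, and this method is no longer available.

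Let us define the model. A \emph{configuration} on a finite interval $I\subseteq\Z$ is a function $\eta\colon I\to\Z_{\geq0}$. We write $\eta\equiv\eta'$ if
\[\sum_x x^j\eta(x)=\sum_x x^j\eta'(x)\qquad\text{for } j=0,1,\ldots,m.\]
A \emph{move of range $k$} replaces $\eta$ by a configuration $\eta'\equiv\eta$ which agrees with $\eta$ outside some $k$ consecutive sites. Nontrivial moves exist exactly when $k\geq m+2$. For instance, if $m=2$ and $k=4$ then the moves are generated by
\[(0,3,0,1)\longleftrightarrow(1,0,3,0),\]
performed in the presence of any number of other particles. We also fix a \emph{capacity} $Q$, and allow only configurations with at most $Q$ particles on each site. The case $Q=\infty$ describes bosons, and finite $Q$ describes a chain of spin $Q/2$.

The \emph{symmetry sector} $\mathcal S(\eta)$ is the set of allowed configurations $\eta'\equiv\eta$. The \emph{Krylov sector} $\mathcal K(\eta)\subseteq\mathcal S(\eta)$ is the set of those which can be reached from $\eta$ by moves through allowed configurations. Put $\varphi(\eta)\coloneqq\#\mathcal K(\eta)/\#\mathcal S(\eta)$. Our first main result, proved in \S\ref{sec:strong} and \S\ref{sec:weak}, is that a freezing transition exists for every multipole order and every range.

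\begin{thm}\label{thm:sharp}
Let $m\geq2$ and $k\geq m+2$. There is a number $\rho_c=\rho_c(m,k)\in(0,\infty)$ with the following properties. Fix $\rho>0$, and let $\eta$ be a uniformly random configuration of $\lfloor\rho L\rfloor$ particles on $L$ sites of capacity $Q$.
\begin{enumerate}[(a)]
\item If $\rho<\rho_c$ and $2^m\leq Q\leq\infty$, then for some $\lambda>0$ and all large $L$ we have $\varphi(\eta)\leq e^{-\lambda L}$ with probability at least $1-e^{-\lambda L}$.
\item If $\rho>\rho_c$, then there is a finite $Q_0=Q_0(m,k,\rho)$ such that, whenever $Q_0\leq Q\leq\infty$, for some $\lambda>0$ and all large $L$ we have $\varphi(\eta)\geq1-e^{-\lambda L}$ with probability at least $1-e^{-\lambda L}$.
\end{enumerate}
\end{thm}

In particular, for bosons there is no intermediate phase between strong and weak fragmentation.

Our second main result locates the transition. Let $r(m,k)$ be the least number of particles in a configuration which admits a nontrivial move of range $k$. Newton's identities give $r(m,k)\geq m+1$, and we have $r(m,m+2)=2^m$.

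\begin{thm}\label{thm:value}
Let $m\geq2$ and $k\geq m+2$.
\begin{enumerate}[(a)]
\item We have
\[\frac{r(m,k)}{2(k-1)}\leq\rho_c(m,k)\leq\frac{2^m}{\lfloor(k-1)/(m+1)\rfloor}.\]
\item We have $\rho_c(2,4)=2$, and $\rho_c(2,k)\leq2/\lfloor(k-1)/3\rfloor$ for all $k\geq 4$.
\end{enumerate}
\end{thm}

Thus $\rho_c(m,k)$ has order $1/k$ for fixed $m$, and is always strictly larger than the dipole value $1/(k-2)$. At the shortest range it equals $2^m$ up to a factor of at most $2(m+1)$.

Both theorems rest on the notion of a \emph{catalyst}. This is a configuration $w$ such that $w+\xi$ can be transformed into $w+\xi'$ whenever $\xi\equiv\xi'$. We define $\rho_c$ as the least asymptotic density of a catalyst. If a Krylov sector is not exponentially small, then its members can create a dense patch almost anywhere. Such a patch lets additional particles perform moves of very long range, and we show that for moves of long range a very sparse catalyst exists. So a large Krylov sector becomes a catalyst after a few particles are added. Conversely, one efficient catalyst can be repeated to form a periodic ``wire,'' which grows through any random configuration of higher density.

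Several ideas here are borrowed from other settings. Adding a few particles to improve connectivity is a form of sprinkling, as in Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. Growth from a rare seed is familiar from bootstrap percolation~\cite{AL} and from the Kob--Andersen model~\cite{TBF}. We use the Steinitz lemma much as Eisenbrand and Weismantel~\cite{EW} do in integer programming. The lower bound in Theorem~\ref{thm:value}(a) comes from a many-particle version of the Type~A permutohedron non-escaping lemma of Galashin, Hopkins, McConville, and Postnikov~\cite{GHMP}.

We do not obtain a closed formula for $\rho_c(m,k)$ in general; Remark~\ref{rem:pte} describes an arithmetic obstacle. We also do not treat the density $\rho=\rho_c$, or prove sharpness for a fixed finite capacity.

The paper has two parts. In Part~\ref{part:sharp} we define catalysts, construct sparse ones for moves of long range (Proposition~\ref{prop:sparse}), and deduce Theorem~\ref{thm:sharp}. In Part~\ref{part:value} we estimate the size of a catalyst and prove Theorem~\ref{thm:value}.

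\part{Sharpness of the freezing transition}\label{part:sharp}

\section{Background on moments and rounding}

Fix $m\geq2$ and put $T\coloneqq2^m$. A \emph{signed configuration} is a finitely supported function $\Z\to\Z$. We use the relation $\equiv$ for these, and for real functions of finite support. We write $|\eta|$ for the number of particles of a configuration, $\eta_J$ for its restriction to $J$, and $\one_A$ for the indicator function of a set or a site. Inequalities between functions are pointwise. The \emph{height} of a configuration is its largest value, and the \emph{length} $|I|$ of an interval is its number of sites.

Identify $f$ with the Laurent polynomial $\sum_x f(x)z^x$. Then $f\equiv0$ if and only if $f$ is divisible by $(1-z)^{m+1}$. Put
\[g_x\coloneqq z^x(1-z)^{m+1}.\]
An \emph{elementary move} adds $\pm g_x$ to a configuration; it has range $m+2$.

\begin{lemma}\label{lem:division}
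\leavevmode
\begin{enumerate}[(a)]
\item A real function $f\equiv0$ on an interval $I$ is a linear combination of those $g_x$ which are supported in $I$. The coefficients are integers if $f$ is integer-valued.
\item Given a signed configuration $f$ and any $m+1$ consecutive sites, there is a unique signed configuration $f'\equiv f$ supported on those sites.
\item If $0\leq\varepsilon_x\leq1$ for all $x$, then $-T\leq\sum_x\varepsilon_xg_x\leq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow by division with remainder, since the first and last coefficients of $(1-z)^{m+1}$ are $\pm1$. Part (c) holds because its positive coefficients sum to $T$ and its negative coefficients sum to $-T$.
\end{proof}

The relation $\equiv$ is invariant under affine changes of the coordinate $x$. So Lemma~\ref{lem:division} also applies on an arithmetic progression, with the $g_x$ rescaled.

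For an interval $I$ of length $n$ and left endpoint $a$, define
\[\|f\|_I\coloneqq\max_{0\leq j\leq m}\Big|\sum_x f(x)\Big(\frac{x-a}{n}\Big)^j\Big|.\]
This seminorm depends only on the $\equiv$-class of $f$. Each weight $((x-a)/n)^j$ is nondecreasing on $I$ with values in $[0,1]$. Summation by parts therefore gives, for $f$ supported in $I$,
\begin{equation}\label{eq:abel}
\|f\|_I\leq\max\Big\{\Big|\sum_{x\in J}f(x)\Big|\colon J\subseteq I\text{ an interval}\Big\}.
\end{equation}

Now fix an integer $M\geq1$, and assume $n\geq(m+1)M+1$. The \emph{grid} of spacing $M$ is $C\coloneqq I\cap(a+M\Z)$. We write $f\approx f'$ if $f-f'\equiv h$ for some signed configuration $h$ supported on $C$. Put $D\coloneqq m!\,M^m$.

\begin{lemma}\label{lem:residue}
\leavevmode
\begin{enumerate}[(a)]
\item Given a site $x$ and $m+1$ consecutive grid points, there is a signed configuration $f_x\equiv D\one_x$ supported on those grid points.
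\item Given a signed configuration $f$ and $m+1$ consecutive sites of $I$, there is a configuration $e\approx f$ of height less than $D$ supported on those sites.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lagrange interpolation: the denominators are $\pm j!\,(m-j)!\,M^m$, and these divide $D$. For (b), apply Lemma~\ref{lem:division}(b) and reduce the values modulo $D$. By (a) the reduction does not change the $\approx$-class.
\end{proof}

The next lemma and its corollary say that moments close to those of a constant density can be realized exactly.

\begin{lemma}\label{lem:round}
There is $\delta>0$, depending only on $m$ and $M$, such that the following holds for all large $n$. Let $\tau\in\R$, and let $f$ be a signed configuration on $C$ with $\|f-\tau\one_C\|_I\leq\delta n$. Then there is a signed configuration $f'\equiv f$ on $C$ whose values lie in $[\tau-T-1,\tau+T+1]$.
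\end{lemma}
\begin{proof}
As $n\to\infty$, the matrix with entries $\frac Mn\sum_{x\in C}((x-a)/n)^{i+j}$, for $0\leq i,j\leq m$, converges to the invertible matrix $(1/(i+j+1))$. So there is a real function $p$ on $C$, given by a polynomial of degree at most $m$, with $p\equiv f-\tau\one_C$ and $\max|p|=O(\delta M)$. Choose $\delta$ so that $\max|p|\leq1$. By Lemma~\ref{lem:division}(a) on the grid, $f-\tau\one_C-p=\sum_xu_xg_x$ with real $u_x$ and rescaled $g_x$. Then
\[f'\coloneqq f-\sum_x\lfloor u_x\rfloor g_x=\tau\one_C+p+\sum_x(u_x-\lfloor u_x\rfloor)g_x\]
has the required properties, by Lemma~\ref{lem:division}(c).
\end{proof}

\begin{cor}\label{cor:realize}
For each $\sigma>0$ there are $\delta_\sigma>0$ and $H_\sigma\geq\sigma+1$ such that the following holds on all long intervals $I$. If $f$ is a signed configuration with $\|f-\sigma\one_I\|_I\leq\delta_\sigma|I|$, then there is a configuration $\xi\equiv f$ on $I$ of height at most $H_\sigma$.
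\end{cor}
\begin{proof}
Choose $M$ with $\tau\coloneqq\sigma M\geq T+1$. By Lemma~\ref{lem:residue}(b) we have $f\equiv e+f_1$, where $e$ is a configuration on $I$ with $|e|\leq(m+1)D$ and $f_1$ is a signed configuration on $C$. By~\eqref{eq:abel}, the quantity $\|\sigma\one_I-\tau\one_C\|_I$ is bounded. Hence $\|f_1-\tau\one_C\|_I\leq\delta_\sigma|I|+O(1)$. Take $\delta_\sigma\coloneqq\delta/2$, apply Lemma~\ref{lem:round} to $f_1$, and add $e$ to the result.
\end{proof}

\section{Definition of catalysts}

Fix a range $k\geq m+2$. For configurations on $I$ we write $\eta\sim\eta'$ if they are connected by moves on $I$, with no restriction on heights. Extra particles never obstruct a move, so
\begin{equation}\label{eq:add}
\eta\sim\eta'\quad\Longrightarrow\quad\eta+\xi\sim\eta'+\xi\quad\text{for every configuration }\xi.
\end{equation}
We write $\eta\succeq\zeta$ if $\eta\sim\eta'$ for some $\eta'\geq\zeta$. By~\eqref{eq:add} this relation is transitive.

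\begin{definition}
A configuration $w$ on $I$ \emph{catalyzes} a subinterval $J$ if $w+\xi\sim w+\xi'$ for all configurations $\xi\equiv\xi'$ which agree outside $J$. If $w$ catalyzes $I$ itself, we call it a \emph{catalyst} on $I$. Let $\cat(L)$ be the least number of particles in a catalyst on $L$ sites, and set
\[\rho_c(m,k)\coloneqq\liminf_{L\to\infty}\frac{\cat(L)}{L}.\]
\end{definition}

We will see in Corollary~\ref{cor:limit} that this is a limit. By~\eqref{eq:add}, in checking that $w$ catalyzes $J$ we may assume that $\xi$ and $\xi'$ are supported in $J$.

\begin{remark}
In the language of~\cite{DES}, the moves generate a binomial ideal inside the toric ideal of the moment map. A configuration is a catalyst exactly when its monomial multiplies the toric ideal into the ideal of moves.
\end{remark}

\begin{lemma}\label{lem:dense}
Let $\eta\equiv\eta'$ be configurations on $I$, both at least $T\one_I$. Then they are connected by elementary moves, through configurations bounded by $\max(\eta,\eta')+T$.
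\end{lemma}
\begin{proof}
Write $\eta'-\eta=\sum_xu_xg_x$ with integer $u_x$. For $0\leq t\leq1$, let $V_t$ be the set of integer vectors $v$ with $tu_x-1\leq v_x\leq tu_x$ for all $x$. Each $V_t$ is nonempty and is connected under unit changes of one coordinate. Also $V_s\subseteq V_t$ for all $s$ sufficiently close to $t$. So the union of the $V_t$ is connected, and it contains $0\in V_0$ and $u\in V_1$. For $v\in V_t$ we have
\[\eta+\sum_xv_xg_x=(1-t)\eta+t\eta'-\sum_x(tu_x-v_x)g_x.\]
By Lemma~\ref{lem:division}(c) this lies between $0$ and $\max(\eta,\eta')+T$.
\end{proof}

\begin{cor}\label{cor:patch}
If $w\succeq T\one_J$, then $w$ catalyzes $J$. In particular $\rho_c\leq T$.
\end{cor}
\begin{proof}
Let $w\sim w'\geq T\one_J$, and let $\xi\equiv\xi'$ be supported in $J$. Lemma~\ref{lem:dense} on $J$ and~\eqref{eq:add} give $w+\xi\sim w'+\xi\sim w'+\xi'\sim w+\xi'$.
\end{proof}

\section{Sparse catalysts for moves of long range}

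In this section we fix a grid spacing $M$, and until Corollary~\ref{cor:upgrade} all moves have range
\[\ell\coloneqq(m+1)M+1.\]
The rescaled elementary moves on the grid $C$ are moves of this range. ``Bounded'' will mean bounded in terms of $m$ and $M$. For $J\subseteq I$, let $J^+$ be the set of sites of $I$ within distance $\ell$ of $J$.

\begin{lemma}\label{lem:piles}
For each $R$ there is $H=H(m,M,R)$ such that $H\one_{C\cap J^+}\succeq T\one_J$ for every interval $J\subseteq I$ of length at most $R$.
\end{lemma}
\begin{proof}
Each $x\in J$ lies in an interval of length at most $\ell$ which also contains $m+1$ consecutive grid points. Let $f_x\equiv D\one_x$ be supported on these points, as in Lemma~\ref{lem:residue}(a). Its values are bounded. If $H$ is large enough, we can add $T(D\one_x-f_x)$ for each $x\in J$ in turn without exhausting the original particles on any grid point. Each addition is a move, and the result is at least $T\one_J$.
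\end{proof}

We need the Steinitz lemma in the form proved by Grinberg and Sevast'yanov~\cite{GS}: any finite list of vectors in the unit ball of a $d$-dimensional normed space, with sum zero, can be ordered so that every partial sum has norm at most $d$.

\begin{prop}\label{prop:sparse}
If $I$ is long enough, then $v\coloneqq(2T+1)\one_C$ is a catalyst on $I$ for moves of range $\ell$. More precisely, there is $H=H(m,M)$ such that for all configurations $\xi\equiv\xi'$ on $I$ we can connect $v+\xi$ to $v+\xi'$ through configurations bounded by $\xi+\xi'+H$, using moves which change each value by at most $H$.
\end{prop}
\begin{proof}
Call a configuration on $C$ a \emph{reservoir} if its values on $C$ lie in $[T,3T+2]$. Lemma~\ref{lem:round} with $\tau=2T+1$ has the following consequence.
\begin{itemize}
\item[($*$)] If $f\approx0$ and $\|f-v\|_I$ is bounded, then, for $I$ long enough, there is a reservoir $c\equiv f$.
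\end{itemize}
Put $B\coloneqq(m+1)D+1$. We first prove the following claim.

\smallskip
\emph{Let $c,c'$ be reservoirs and let $e,e'$ be configurations with at most $B$ particles. If $c+e\equiv c'+e'$ and $\|c+e-v\|_I\leq m+1$, then $c+e\sim c'+e'$ through configurations of bounded height.}
\smallskip

Note that $e\approx e'$. Write $I=[a,b]$. For $a\leq x\leq b-m$, let $e_x$ agree with $e'$ to the left of $[x,x+m]$ and with $e$ to the right of it. By Lemma~\ref{lem:residue}(b), we can choose its values on $[x,x+m]$ to be less than $D$ and to make $e_x\approx e$. In the sequence $e,e_a,e_{a+1},\ldots,e_{b-m},e'$, each term has at most $3B$ particles, and consecutive terms agree outside $m+2$ consecutive sites. By ($*$), there are reservoirs $c_x$ with $c_x+e_x\equiv c+e$. So it is enough to prove the claim when $e$ and $e'$ have at most $3B$ particles and agree outside $m+2$ consecutive sites.

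In this case, since $e-e'\approx0$, Lemma~\ref{lem:division}(b) on the grid gives a signed configuration $f\equiv e-e'$ supported on $m+1$ consecutive grid points at bounded distance from those sites. By Lagrange interpolation, $\max|f|\leq H'$ for a bounded integer $H'$. Let $J\subseteq I$ be an interval of bounded length containing the supports of $f$ and $e-e'$. By Lemma~\ref{lem:piles} and Corollary~\ref{cor:patch}, some configuration $\pi_0$ on $C$ with boundedly many particles catalyzes $J$. Put $\pi\coloneqq\pi_0+H'\one_{C\cap J}$. Then
\[\pi+e\sim\pi+f+e',\]
and this equivalence involves only boundedly many particles. By ($*$) there is a reservoir $c''\equiv c-\pi$. Both $c''+\pi$ and $c''+\pi+f$ are supported on $C$, have bounded height, and are at least $T\one_C$. Using Lemma~\ref{lem:dense} on the grid for the first and last steps, we get
\[c+e\sim c''+\pi+e\sim c''+\pi+f+e'\sim c'+e'.\]
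All heights remain bounded, so the claim is proved.

Now let $\xi\equiv\xi'$ be arbitrary. To a particle of $\xi'$ at $x$ attach the vector $(((x-a)/|I|)^j)_{0\leq j\leq m}$, and to a particle of $\xi$ at $x$ attach its negative. These vectors have maximum norm at most $1$ and sum to zero. Delete the particles of $\xi$ and insert those of $\xi'$ in the order given by the Steinitz lemma. We obtain configurations $\xi=\xi_0,\xi_1,\ldots,\xi_N=\xi'$, each differing from the previous one by a single particle, with
\[\xi_i\leq\xi+\xi'\qquad\text{and}\qquad\|\xi_i-\xi\|_I\leq m+1.\]
By Lemma~\ref{lem:residue}(b) and ($*$), there are configurations $v_i\equiv v+\xi-\xi_i$, each consisting of a reservoir and at most $B-1$ further particles. We take $v_0=v_N=v$.

If $\xi_{i+1}=\xi_i-\one_x$, then $v_i+\one_x\sim v_{i+1}$ by the claim, and adding $\xi_{i+1}$ gives $v_i+\xi_i\sim v_{i+1}+\xi_{i+1}$. The case $\xi_{i+1}=\xi_i+\one_x$ is the same with the roles of $i$ and $i+1$ exchanged. Hence $v+\xi\sim v+\xi'$. Every move acts on a configuration of bounded height while some $\xi_i$ stays fixed, which gives the last assertion.
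\end{proof}

We return to our fixed range $k$.

\begin{cor}\label{cor:upgrade}
For each $\varepsilon>0$ there is $R$ such that the following holds for all large $L$. If a configuration $w$ on $L$ sites catalyzes every subinterval of length $R$, then $\cat(L)\leq|w|+\varepsilon L$.
\end{cor}
\begin{proof}
Choose $M$ with $(2T+1)/M<\varepsilon$ and put $R\coloneqq(m+1)M+1$. If $\zeta$ and $\zeta'$ differ by a move of range $R$, then $w+\zeta\sim w+\zeta'$. So $w+v$ is a catalyst, where $v$ is as in Proposition~\ref{prop:sparse}.
\end{proof}

\section{Strong fragmentation below the critical density}\label{sec:strong}

For $0<\rho<Q$, let $\Prob_\rho$ be the law under which the values $\eta(x)$ are independent, with $\Prob_\rho(\eta(x)=j)$ proportional to $\theta^j$ for integers $0\leq j\leq Q$. Here $\theta$ is chosen to make the mean equal to $\rho$. Conditioning on $|\eta|=\lfloor\rho L\rfloor$ gives the uniform law $\Prob$ of Theorem~\ref{thm:sharp}. By the local central limit theorem,
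\begin{equation}\label{eq:ensembles}
\Prob(A)\leq O(\sqrt L)\,\Prob_\rho(A)\qquad\text{for every event }A.
\end{equation}

\begin{prop}\label{prop:small}
Let $\rho<\rho_c$ and $Q\geq T$. There is $\lambda>0$ such that, for all large $L$, every Krylov sector $\mathcal K$ with $\lfloor\rho L\rfloor$ particles satisfies $\Prob(\mathcal K)\leq e^{-\lambda L}$.
\end{prop}
\begin{proof}
Note that $\rho<\rho_c\leq T\leq Q$. Put $\varepsilon\coloneqq(\rho_c-\rho)/3$, and take $R$ from Corollary~\ref{cor:upgrade}. Call a subinterval $J$ of length $R$ \emph{cold} if no member of $\mathcal K$ is at least $T\one_J$. Let $X$ be the union of the cold intervals.

For $\eta\in\mathcal K$, the configuration $\eta+T\one_X$ catalyzes every interval of length $R$, by Corollary~\ref{cor:patch}. So for large $L$,
\[(\rho_c-\varepsilon)L\leq\cat(L)\leq\rho L+T\cdot\#X+\varepsilon L,\]
and hence $\#X\geq\varepsilon L/T$. A maximal family of disjoint cold intervals therefore has at least $\varepsilon L/(3RT)$ members. Under $\Prob_\rho$, the events $\eta\geq T\one_J$ for $J$ in this family are independent, and they have a common probability $q>0$ which does not depend on $L$. None of them occurs on $\mathcal K$. Thus $\Prob_\rho(\mathcal K)\leq(1-q)^{\varepsilon L/(3RT)}$, and we conclude by~\eqref{eq:ensembles}.
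\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Take $\lambda$ from Proposition~\ref{prop:small}. There are only polynomially many symmetry sectors with $\lfloor\rho L\rfloor$ particles. So those of probability less than $e^{-\lambda L/2}$ have exponentially small total probability. In every other symmetry sector, $\varphi\leq e^{-\lambda L/2}$.
\end{proof}

\section{Wires and their growth}\label{sec:wires}

Fix $\rho>\rho_c$. Given a period $P$, we cut $[0,L)$ at the multiples of $P$ into \emph{blocks}. All blocks are \emph{full}, meaning of length $P$, except possibly the last. A \emph{block interval} is a union of consecutive blocks.

\begin{prop}\label{prop:wire}
There are integers $P,H_0$, a number $\sigma_0<\rho$, and for each $L$ a configuration $U$ on $[0,L)$, with the following properties.
\begin{enumerate}[(a)]
\item The height of $U$ is at most $H_0$. Every full block carries the same pattern of $\sigma_0P$ particles, and this pattern does not depend on $L$.
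\item On every sufficiently long block interval $I$, and for all configurations $\xi\equiv\xi'$ on $I$, we have $U_I+\xi\sim U_I+\xi'$ through configurations bounded by $\xi+\xi'+H_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $M$ with $\rho_c+(2T+1)/M<\rho$, and put $\ell\coloneqq(m+1)M+1$. By the definition of $\rho_c$, we can choose $L_0\geq2\ell$ and a catalyst $u$ on $[0,L_0)$ with
\[\frac{|u|+T(2\ell+M)}{L_0}+\frac{2T+1}{M}<\rho.\]
Let $P$ be the least multiple of $M$ which is at least $L_0$. On each full block, let $w$ be a translate of
\[u+T\one_{[0,\ell)}+T\one_{[L_0-\ell,P)}.\]
On a final shorter block, let $w$ be constantly $T$. Put $v\coloneqq(2T+1)\one_{M\Z\cap[0,L)}$ and $U\coloneqq w+v$. Then (a) holds if $H_0$ is large.

Let $I$ be a block interval. A subinterval $J$ of length $\ell$ either lies in the first $L_0$ sites of a full block, or satisfies $w\geq T\one_J$. In both cases $J$ is catalyzed by a part of $w_I$ with at most $|u|+T\ell$ particles. Proposition~\ref{prop:sparse} connects $v_I+\xi$ to $v_I+\xi'$ by moves of range $\ell$, each displacing at most $H\ell$ particles. In the presence of $w_I$, each of these can be replaced by moves of range $k$ which involve at most $|u|+T\ell+H\ell$ particles. This proves (b), after increasing $H_0$.
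\end{proof}

We call $U$ the \emph{wire}. It is a catalyst with $\sigma_0L+O(1)$ particles, and $\rho>\rho_c$ was arbitrary. So we obtain the following.

\begin{cor}\label{cor:limit}
We have $\cat(L)/L\to\rho_c$ as $L\to\infty$.
\end{cor}

To extend the wire we will place a large pile of particles at its end. The next lemma says that such a pile can fill empty sites, and can also absorb particles in its way.

\begin{lemma}\label{lem:cap}
For a sufficiently large integer $H'$, the configuration $\chi\coloneqq H'\one_{[-m,0]}$ has the following properties for all $1\leq x\leq P$.
\begin{enumerate}[(a)]
\item On the interval $[-m,x]$ we have $\chi\succeq H_0\one_{[1,x]}$.
\item On the interval $[-m,x]$, we can transform $\chi+\one_x$ into a configuration supported in $[-m,0]$ by moves which never increase the value at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is an elementary move which adds one particle at $y$ and changes each of the preceding $m+1$ values by at most $T$. Applying it $H$ times shows that $(T+1)H\one_{[-m,y-1]}\succeq H\one_{[-m,y]}$ for $y\geq1$. By induction,
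\begin{equation}\label{eq:invade}
(T+1)^yH\one_{[-m,0]}\succeq H\one_{[-m,y]}\quad\text{on }[-m,y],\qquad\text{for all }y\geq 0.
\end{equation}
This gives (a).

For (b), let $f\equiv f'\equiv\one_x$ be the signed configurations supported on $[-m,0]$ and on $[x-m-1,x-1]$ respectively. Note that $\max|f'|\leq T$. For large $H'$, by~\eqref{eq:invade} we can split $\chi=\chi_0+\chi_1$ into configurations such that $\chi_1+f\geq0$ and, on $[-m,x-1]$, we have $\chi_0\sim\chi_0'\geq2T\one_{[-m,x-1]}$. Then
\[\chi+\one_x\sim\chi_0'+\chi_1+\one_x\sim\chi_0'+\chi_1+f'\sim\chi_0'+\chi_1+f\sim\chi_0+\chi_1+f.\]
The second step is one elementary move, and it is the only step which touches $x$. The third step is Lemma~\ref{lem:dense} on $[-m,x-1]$.
\end{proof}

Put $\sigma\coloneqq\rho-\sigma_0>0$, and take $\delta_\sigma$ and $H_\sigma$ from Corollary~\ref{cor:realize}. Set
\[H_1\coloneqq H_\sigma+|\chi|+1,\qquad Q_0\coloneqq2H_1+H_0,\qquad\gamma\coloneqq\frac{\delta_\sigma}{2(T+1)}.\]
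Note that $Q_0>\rho$. From now until the end of \S\ref{sec:weak}, we assume $Q\geq Q_0$.

\begin{definition}
A block interval $I$ is \emph{active} for an allowed configuration $\eta$ if $\eta_I$ can be transformed, by moves on $I$ which respect the capacity, into $U_I+\xi$ for some $0\leq\xi\leq H_1$.
\end{definition}

\begin{lemma}\label{lem:grow}
There is $n_0\geq P$ such that the following holds. Let $I$ be active with $|I|\geq n_0$, and let $I'$ be the union of $I$ and an adjacent block. If
\begin{equation}\label{eq:discrepancy}
\Big|\sum_{x\in J}(\eta(x)-\rho)\Big|\leq\gamma|I|\qquad\text{for every interval }J\subseteq I',
\end{equation}
then $I'$ is active.
\end{lemma}
\begin{proof}
Say the new block is on the right; on the left we use the mirror image of Lemma~\ref{lem:cap}. Translate $\chi$ to the last $m+1$ sites of $I$. We will empty the new block one particle at a time, from left to right, and then extend the wire into it.

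Suppose we have removed a part $\zeta$ of the particles of the new block, and that $I$ now carries $U_I+\xi$ with $0\leq\xi\leq H_1$. Conservation of moments gives $U_I+\xi\equiv\eta_I+\zeta$. Since $P\leq|I|$, we have $\|\zeta\|_I\leq T|\zeta|\leq T(\gamma|I|+\rho P)$. Using~\eqref{eq:abel} for the first two terms below,
\begin{align*}
\|\xi-\chi-\sigma\one_I\|_I&\leq\|\eta_I-\rho\one_I\|_I+\|U_I-\sigma_0\one_I\|_I+\|\zeta\|_I+|\chi|\\
&\leq(T+1)\gamma|I|+O(1).
\end{align*}
For $n_0$ large this is at most $\delta_\sigma|I|$. So Corollary~\ref{cor:realize} gives $\xi\equiv\chi+\xi'$ for a configuration $\xi'$ on $I$ of height at most $H_\sigma$. By Proposition~\ref{prop:wire}(b), we can transform $U_I+\xi$ into $U_I+\chi+\xi'$ without exceeding height $Q_0$.

If the new block is not yet empty, apply Lemma~\ref{lem:cap}(b) to its leftmost particle. The value at that particle's site does not increase, and the other sites involved hold at most $H_0+H_1$ particles. Afterwards $I$ again carries $U_I$ plus a configuration of height at most $H_1$, and we can repeat the argument.

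If the new block is empty, apply Lemma~\ref{lem:cap}(a) instead. Only the particles of $\chi$ move, so the capacity is respected. The result is $U_{I'}$ plus a configuration of height at most $H_1$.
\end{proof}

\section{Weak fragmentation above the critical density}\label{sec:weak}

We keep the notation of \S\ref{sec:wires}.

\begin{prop}\label{prop:active}
The $\Prob_\rho$-probability that $[0,L)$ is not active is exponentially small in $L$.
\end{prop}
\begin{proof}
Extend $\eta$ to an independent sequence indexed by $\Z_{\geq0}$. Let $n\geq n_0$ be a multiple of $P$. Let $\zeta_0$ be the configuration on $[0,n)$ given by the periodic wire together with $\lfloor\sigma(x+1)\rfloor-\lfloor\sigma x\rfloor$ further particles at each $x$. Call $x\in P\Z_{\geq 0}$ a \emph{seed} if $\eta$ agrees with the translate of $\zeta_0$ on $[x,x+n)$, and
\begin{equation}\label{eq:seed}
\Big|\sum_{x\leq y<x+t}(\eta(y)-\rho)\Big|\leq\frac\gamma4\max(t,n)\qquad\text{for all }t\geq0.
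\end{equation}

The partial sums of $\zeta_0-\rho$ are bounded independently of $n$, so for large $n$ they are at most $\gamma n/8$ in absolute value. By the strong law of large numbers, the probability that $|\sum_{n\leq y<n+t}(\eta(y)-\rho)|\leq\gamma(n+t)/8$ for all $t$ tends to $1$ as $n\to\infty$. This event is independent of $\eta_{[0,n)}$, and $\zeta_0$ respects the capacity. Hence we can fix $n$ so that $0$ is a seed with positive probability.

Let $\tau$ be the least multiple of $P$, at least $n$, such that the values of $\eta$ on $[0,\tau)$ violate one of the conditions for $0$ to be a seed. Put $\tau\coloneqq\infty$ if $0$ is a seed. Then $\Prob_\rho(\tau<\infty)<1$. By Chernoff's bound, $\Prob_\rho(t<\tau<\infty)$ decays exponentially in $t$. So for some $\lambda>0$ we have
\[\beta\coloneqq\E_\rho\big[e^{\lambda\tau};\ \tau<\infty\big]<1.\]
Test whether $0$ is a seed. If it is not, test the site $\tau$, and continue in the same way. Since $\tau$ is a stopping time, each test uses fresh independent variables. The position $X$ of the first success therefore satisfies $\E_\rho[e^{\lambda X}]\leq\sum_{j\geq0}\beta^j<\infty$. Thus, outside an event of exponentially small probability, $X\leq L/2$. By Chernoff's bound again, we may also assume that
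\begin{equation}\label{eq:global}
\Big|\sum_{x\in J}(\eta(x)-\rho)\Big|\leq\gamma L/2\qquad\text{for every interval }J\subseteq[0,L).
\end{equation}

For large $L$, the interval $[X,X+n)$ is an active block interval. Extend it to the right, one block at a time. At each step $|I'|\leq2|I|$, so~\eqref{eq:seed} implies~\eqref{eq:discrepancy}. By Lemma~\ref{lem:grow}, the interval $[X,L)$ is active. Now extend it to the left. At each step $|I|\geq L/2$, so~\eqref{eq:global} implies~\eqref{eq:discrepancy}. Hence $[0,L)$ is active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\mathcal G$ be the set of allowed configurations for which $[0,L)$ is active. Suppose $\eta,\eta'\in\mathcal G$ and $\eta\equiv\eta'$. They can be transformed into $U+\xi$ and $U+\xi'$, where $\xi\equiv\xi'$ have height at most $H_1$. By Proposition~\ref{prop:wire}(b), these are connected within capacity $Q_0$. So $\mathcal K(\eta)\supseteq\mathcal S(\eta)\cap\mathcal G$ for $\eta\in\mathcal G$. Consequently
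\[\E[1-\varphi(\eta)]\leq\Prob(\eta\notin\mathcal G)+\E\left[\frac{\#(\mathcal S(\eta)\setminus\mathcal G)}{\#\mathcal S(\eta)}\right]=2\,\Prob(\eta\notin\mathcal G).\]
This is exponentially small by Proposition~\ref{prop:active} and~\eqref{eq:ensembles}, and Markov's inequality gives the result.
\end{proof}

The remaining assertion of Theorem~\ref{thm:sharp}, that $\rho_c>0$, follows from Proposition~\ref{prop:lower} below.

\part{The critical density}\label{part:value}

\section{Permutohedra and the lower bound}

From now on we only need to estimate $\cat(L)$, so there is no capacity. For a signed configuration $f$, define its \emph{potential}
\[F_f(t)\coloneqq\sum_xf(x)\max(t-x,0),\qquad t\in\R.\]
If $\eta$ has $N$ particles and $S_j$ is the sum of the positions of the $j$ leftmost ones, then
\begin{equation}\label{eq:legendre}
F_\eta(t)=\max_{0\leq j\leq N}(jt-S_j).
\end{equation}
Put $s\coloneqq2(k-1)/r(m,k)$, and consider a parabola $q(t)=(t-a)^2/(2s)+b$. By~\eqref{eq:legendre}, the inequality $F_\eta\leq q$ holds if and only if
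\begin{equation}\label{eq:perm}
S_j\geq\frac{s}{2}j^2+aj-b\qquad\text{for }0\leq j\leq N.
\end{equation}
When equality holds for $j=0$ and $j=N$, this says that the vector of positions lies in the permutohedron of an arithmetic progression with gap $s$. So the following lemma is an analog, for moves of many particles, of the Type~A case of~\cite[Lemma~8.2]{GHMP}.

\begin{lemma}\label{lem:trap}
If $F_\eta\leq q$ and $\eta\sim\eta'$, then $F_{\eta'}\leq q$.
\end{lemma}
\begin{proof}
Consider one nontrivial move, taking place on $k$ consecutive sites. Number the particles from left to right, and say those on these sites are $i+1,\ldots,i+n$. Then $n\geq r(m,k)$. The move preserves their number and the sum of their positions. So the partial sums $S_j'$ of $\eta'$ equal $S_j$ for $j\leq i$ and for $j\geq i+n$.

Let $0<j<n$. After the move, the mean position of the first $j$ of these particles and the mean position of the last $n-j$ differ by at most $k-1$. Hence
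\[S'_{i+j}\geq\frac{n-j}{n}S_i+\frac jnS_{i+n}-\frac{k-1}{n}\,j(n-j).\]
The right side of~\eqref{eq:perm}, evaluated at $i+j$, lies exactly $\frac s2j(n-j)$ below its chord between $i$ and $i+n$. Since $(k-1)/n\leq s/2$, the inequalities~\eqref{eq:perm} continue to hold.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\rho_c(m,k)\geq r(m,k)/(2(k-1))$.
\end{prop}
\begin{proof}
Let $w$ be a catalyst on $[0,L)$, and let $A\geq1$ be an integer with $(m+1)A<L$. Define
\begin{equation}\label{eq:test}
G\coloneqq\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}\one_{jA},\qquad\eta\coloneqq w+T\sum_{j=0}^{m+1}\one_{jA}.
\end{equation}
Since $G\equiv0$ and $\max|G|\leq T$, we have $\eta\sim\eta\pm G$. On $(jA,(j+1)A)$, for $0\leq j\leq m$, the function $F_G$ has slope $(-1)^j\binom mj$. So it has finitely many zeros in $[0,(m+1)A]$.

Put $N\coloneqq|\eta|$, and suppose that $sN<(m+1)A$. Then we can choose $a$ so that $F_G(a+sj)\neq0$ for all $0\leq j\leq N$. Let $b$ be minimal such that $F_\eta\leq q$, and let $t_0$ be a point of equality. One of the lines in~\eqref{eq:legendre} is tangent to $q$ at $t_0$, so $t_0=a+sj$ for some $0\leq j\leq N$. But Lemma~\ref{lem:trap} gives $F_\eta(t_0)\pm F_G(t_0)\leq q(t_0)=F_\eta(t_0)$, which contradicts $F_G(t_0)\neq0$.

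Hence $|w|+(m+2)T=N\geq(m+1)A/s$. Taking $A$ as large as possible gives $\cat(L)\geq L/s-O(1)$.
\end{proof}

\section{Rescaling and the upper bound}

\begin{prop}\label{prop:rescale}
Let $M\coloneqq\lfloor(k-1)/(m+1)\rfloor$. Then $\rho_c(m,k)\leq\rho_c(m,m+2)/M$.
\end{prop}
\begin{proof}
Let $C$ be the grid of spacing $M$ in $[0,L)$, and identify it with an interval. Moves of range $m+2$ on $C$ are moves of range $k$ on $[0,L)$. By Corollary~\ref{cor:limit}, there is a catalyst $u$ for these moves on $C$ with $|u|=(\rho_c(m,m+2)+o(1))L/M$. Fix $\sigma>0$, and let $\xi$ have $\lfloor\sigma(j+1)\rfloor-\lfloor\sigma j\rfloor$ particles at each grid point $jM$.

Fix $R$, and let $J$ be a subinterval of length $R$. By Lemma~\ref{lem:piles}, there is a configuration $\pi\succeq T\one_J$ supported on $C$, whose size is bounded independently of $J$ and $L$. For large $L$, Corollary~\ref{cor:realize} on $C$ gives a configuration $\xi'\equiv\xi-\pi$. So $u+\xi\sim u+\pi+\xi'\succeq T\one_J$. Thus $u+\xi$ catalyzes every interval of length $R$. Since $R$ was arbitrary, Corollary~\ref{cor:upgrade} gives $\rho_c(m,k)\leq(\rho_c(m,m+2)+\sigma)/M$. Now let $\sigma\to0$.
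\end{proof}

Together with Corollary~\ref{cor:patch} and Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:value}(a).

\section{The quadrupole chain of shortest range}

Now let $m=2$ and $k=4$, so that $T=4$. Every move adds an integer multiple of some $g_x$, and hence is a composition of elementary moves. Put
\[p_x\coloneqq-\one_{x-1}+2\cdot\one_x-\one_{x+1}.\]
Subtracting $p_x$ is the chip-firing move on a line studied in~\cite{Anderson}. Since $p_{x+1}-p_x=g_{x-1}$, an elementary move fires one site and unfires a neighbor. We use this description for both of the following bounds.

\begin{prop}\label{prop:quadlower}
We have $\rho_c(2,4)\geq2$.
\end{prop}
\begin{proof}
Let $q(t)\coloneqq t^2-2t+b$ with $b\in\Z$. We claim that moves preserve the property that $F_\eta\leq q$ on $\Z$. Indeed, suppose $h\coloneqq q-F_\eta$ is nonnegative on $\Z$. The second difference of $F_\eta$ is $\eta$, so
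\[\eta(x)=2+2h(x)-h(x-1)-h(x+1)\leq2+2h(x).\]
An elementary move adds $p_y-p_x$ with $y=x\pm1$. This lowers $h(x)$ by $1$, raises $h(y)$ by $1$, and changes no other value of $h$ on $\Z$. It removes three particles from $x$, so $\eta(x)\geq3$. Since $h(x)$ is an integer, this forces $h(x)\geq1$, and the claim follows.

Let $w$ be a catalyst on $[0,L)$, let $A$ be the largest odd integer with $3A<L$, and define $G$ and $\eta$ by~\eqref{eq:test}. The only zero of $F_G$ in $(0,3A)$ is $3A/2$, which is not an integer. Choose $b$ minimal such that $F_\eta\leq q$ on $\Z$, and let $t_0\in\Z$ be a point of equality. Since $\eta\sim\eta\pm G$, the claim gives $F_G(t_0)=0$.

The increments of $F_\eta$ lie in $[0,|\eta|]$. Comparing with $q$ at $t_0+1$ and at $t_0-1$, we get $2t_0-1\geq0$ and $2t_0-3\leq|\eta|$. The first inequality and $F_G(t_0)=0$ imply $t_0\geq3A$. The second then gives $|w|+16=|\eta|\geq6A-3$. So $\cat(L)\geq2L-O(1)$.
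\end{proof}

\begin{prop}\label{prop:quadupper}
We have $\rho_c(2,4)\leq2$.
\end{prop}
\begin{proof}
If $\beta\geq\one_I$, then $\beta+p_x$ is a configuration for every interior site $x$ of $I$. Consecutive ones differ by an elementary move, so
\begin{equation}\label{eq:travel}
\beta+p_x\sim\beta+p_y\qquad\text{for all interior sites }x,y.
\end{equation}

Fix $R$. Let $f$ be a signed configuration on $3R$ consecutive sites, with value $2$ on the middle $R$ sites and value $-1$ on the others. Its potential vanishes at and beyond both ends of these $3R$ sites, and first decreases and then increases between them. So $f=\sum_xu_xp_x$, where the $u_x\coloneqq-F_f(x)$ are nonnegative integers, supported in the interior of the $3R$ sites.

Let $x$ be the leftmost site at which $u$ is maximal. Then $f(x)=2u_x-u_{x-1}-u_{x+1}\geq1$, so $f-p_x$ is still at least $-1$, and it is still a nonnegative integer combination of the $p_y$. Repeating this step, we obtain
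\[f=f_0,f_1,\ldots,f_n=0,\qquad f_{i+1}=f_i-p_{x_i},\qquad f_i\geq-1,\]
all supported on the same $3R$ sites.

Suppose these sites lie in $I$, and let $f'$ be a translate of $f$ to $3R$ sites of $I$ disjoint from them. Write $f_i'$ for the corresponding translate of $f_i$. Applying~\eqref{eq:travel} with $\beta=2\cdot\one_I+f_{i+1}+f'_{n-i}$ gives
\[2\cdot\one_I+f_i+f'_{n-i}\sim2\cdot\one_I+f_{i+1}+f'_{n-i-1}\qquad\text{for }0\leq i<n.\]
Hence $2\cdot\one_I+f\sim2\cdot\one_I+f'$. If $|I|\geq12R$, the same holds for overlapping translates, by passing through a third one.

So $2\cdot\one_I+f\succeq4\cdot\one_J$ for every interval $J$ of length $R$ with at least $R$ sites of $I$ on each side. Add four particles to each of the first $2R$ and the last $2R$ sites of $I$. The result has $2|I|+16R$ particles, and by Corollary~\ref{cor:patch} it catalyzes every interval of length $R$. We conclude by Corollary~\ref{cor:upgrade}.
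\end{proof}

Propositions~\ref{prop:quadlower}, \ref{prop:quadupper}, and~\ref{prop:rescale} prove Theorem~\ref{thm:value}(b).

\begin{remark}\label{rem:pte}
For large $k$, the number $r(m,k)$ is the least size of a solution of the Prouhet--Tarry--Escott problem of degree $m$. It lies between $m+1$ and $\binom{m+1}{2}+1$, and determining it is a classical problem; see~\cite{BI}. By Theorem~\ref{thm:value}(a), an upper bound for $\rho_c(m,k)$ of order $m/k$ would produce solutions of size $O(m)$. This suggests that a general formula for $\rho_c(m,k)$ may be hard to obtain.
\end{remark}

For dipole conservation, the critical density found in~\cite{CSP} does not depend on the capacity. For higher moments, Theorem~\ref{thm:sharp} gives such a statement only in the limit $Q\to\infty$, because our $Q_0$ depends on $\rho$.

\begin{question}
Fix $m$ and $k$. Is there a single finite capacity for which weak fragmentation holds at all densities in some interval $(\rho_c,\rho_c+\varepsilon)$?
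\end{question}

\begin{thebibliography}{GHMP19}

\bibitem[AL88]{AL}
M.~Aizenman and J.~L. Lebowitz.
Metastability effects in bootstrap percolation.
\emph{J. Phys. A}, 21:3801--3813, 1988.

\bibitem[AKS82]{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Largest random component of a $k$-cube.
\emph{Combinatorica}, 2:1--7, 1982.

\bibitem[ALS+89]{Anderson}
R.~Anderson, L.~Lov\'asz, P.~Shor, J.~Spencer, \'E.~Tardos, and S.~Winograd.
Disks, balls, and walls: analysis of a combinatorial game.
\emph{Amer. Math. Monthly}, 96:481--493, 1989.

\bibitem[BI94]{BI}
P.~Borwein and C.~Ingalls.
The Prouhet--Tarry--Escott problem revisited.
\emph{Enseign. Math.}, 40:3--27, 1994.

\bibitem[CSP24]{CSP}
J.~Classen-Howes, R.~Senese, and A.~Prakash.
Universal freezing transitions of dipole-conserving chains.
arXiv:2408.10321, 2024.

\bibitem[DES98]{DES}
P.~Diaconis, D.~Eisenbud, and B.~Sturmfels.
Lattice walks and primary decomposition.
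In \emph{Mathematical Essays in Honor of Gian-Carlo Rota}, pages 173--193. Birkh\"auser, 1998.

\bibitem[EW20]{EW}
F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
\emph{ACM Trans. Algorithms}, 16(1), Article~5, 2020.

\bibitem[FSD+20]{Feldmeier}
J.~Feldmeier, P.~Sala, G.~De~Tomasi, F.~Pollmann, and M.~Knap.
Anomalous diffusion in dipole- and higher-moment-conserving systems.
\emph{Phys. Rev. Lett.}, 125:245303, 2020.

\bibitem[GHMP19]{GHMP}
P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov.
Root system chip-firing I: interval-firing.
\emph{Math. Z.}, 292:1337--1385, 2019.

\bibitem[GS80]{GS}
V.~S. Grinberg and S.~V. Sevast'yanov.
Value of the Steinitz constant.
\emph{Funct. Anal. Appl.}, 14:125--126, 1980.

\bibitem[GLN20]{GLN}
A.~Gromov, A.~Lucas, and R.~M. Nandkishore.
Fracton hydrodynamics.
\emph{Phys. Rev. Research}, 2:033124, 2020.

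\bibitem[KHN20]{KHN}
V.~Khemani, M.~Hermele, and R.~Nandkishore.
Localization from Hilbert space shattering: from theory to physical realizations.
\emph{Phys. Rev. B}, 101:174204, 2020.

\bibitem[MKH20]{MKH}
A.~Morningstar, V.~Khemani, and D.~A. Huse.
Kinetically constrained freezing transition in a dipole-conserving system.
\emph{Phys. Rev. B}, 101:214205, 2020.

\bibitem[PSF+23]{Pozderac}
C.~Pozderac, S.~Speck, X.~Feng, D.~A. Huse, and B.~Skinner.
Exact solution for the filling-induced thermalization transition in a one-dimensional fracton system.
\emph{Phys. Rev. B}, 107:045137, 2023.

\bibitem[SRV+20]{Sala}
P.~Sala, T.~Rakovszky, R.~Verresen, M.~Knap, and F.~Pollmann.
Ergodicity breaking arising from Hilbert space fragmentation in dipole-conserving Hamiltonians.
\emph{Phys. Rev. X}, 10:011047, 2020.

\bibitem[TBF05]{TBF}
C.~Toninelli, G.~Biroli, and D.~S. Fisher.
Cooperative behavior of kinetically constrained lattice gas models of glassy dynamics.
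\emph{J. Stat. Phys.}, 120:167--238, 2005.

\end{thebibliography}

\end{document}
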